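\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Reg}{\mathcal{R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{Inverse results on Pad\'e approximation\\ with an unbounded number of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequences of Pad\'e approximants of an arbitrary convergent power series $f$ in which the number of poles tends to infinity, in any direction between the rows and the main diagonal. We assume only that the poles have a limit distribution $\nu$. We prove that the approximants converge in capacity in the disk of meromorphy of $f$, that $\nu$ has no mass there, and that every point of its support on the boundary of that disk is singular. More generally, if $\widehat\nu$ is the Cauchy transform of $\nu$ and $\theta\in[0,1/2]$ is the direction of the sequence, then $\widehat\nu-\theta z\widehat\nu^{\,2}$ is holomorphic at all regular points. For $\theta=0$ this carries the theorems of Fabry and Suetin over to an unbounded number of poles. For $\theta>0$ it is a converse of Stahl's theorem: away from the singularities, the poles can only be distributed on symmetric branch cuts. An application to Hermite-Pad\'e approximation is given.
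\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{series}
f(z)=\sum_{n=0}^\infty \phi_nz^n,\qquad \phi_n\in\C,
\end{equation}
be a Taylor expansion with positive radius of convergence. By $R(f)$ we denote the radius of the largest open disk centered at the origin in which $f$ is meromorphic. Continuation will always mean meromorphic continuation, so poles are not counted as singular points. We write $\C^*=\C\setminus\{0\}$.

\begin{Definition}
Given integers $n\geq m\geq0$, take polynomials $p$ and $q\not\equiv0$ with $\deg p\le n-m$, $\deg q\le m$, and $qf-p=\mathcal O(z^{n+1})$. The rational function $R_{n,m}=p/q$, which does not depend on this choice, is the $(n,m)$ Pad\'e approximant of $f$.
\end{Definition}

This is the indexing of \cite{LZ1}. The main diagonal corresponds to $n=2m$.

In an inverse problem, in the sense of A.A. Gonchar \cite{Gon81}, the behavior of the poles is given and one looks for the continuation and the singularities of $f$. For rows, where $m$ is fixed, there is a well developed theory. Fabry's ratio theorem \cite{Fab} is the case $m=1$. S.P. Suetin \cite{Sue} proved that if all $m$ poles have limits in $\C^*$, then $f$ is meromorphic in the open disk whose radius is the largest modulus of these limits. The limits inside the disk are poles of $f$, and $f$ has no holomorphic extension to those on the boundary. For extensions to recurrence relations and to rows of Hermite-Pad\'e approximants see \cite{Bus88,CCL,LZ1,LZ2}.

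Much less is known when $m\to\infty$. The inverse theorems for the diagonal in \cite{GL,Gon82} require a domain free of poles, which rules out the spurious poles that occur even for algebraic functions. For continued fractions with limit periodic coefficients, the boundary of the domain of convergence has been studied by means of P\'olya's inequality for Hankel determinants, see \cite{Bus01,Bus18}. D.S. Lubinsky showed that, along a subsequence of the diagonal, the origin attracts a zero proportion of the poles \cite{Lub95}, and he studied the distribution of poles for rapidly approximable functions \cite{Lub91}. The direct counterpart of Suetin's hypothesis is the following.

\begin{Definition}\label{def limit}
Let $(m_n)$ be a sequence of positive integers such that, as $n\to\infty$,
\begin{equation}\label{mn}
m_n\to\infty,\qquad m_n/n\to\theta\in[0,1/2],\qquad m_k/m_n\to1\ \text{ whenever }\ k/n\to1.
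\end{equation}
Let $\Lambda\subset\mathbb N$ satisfy $\operatorname{dist}(n,\Lambda)=o(m_n)$, and write $r_n=R_{n,m_n}=p_n/q_n$ in lowest terms. We say that the poles of $(r_n)_{n\in\Lambda}$ have the limit distribution $\nu$ if $\nu$ is a probability measure on $\C$ and, counting multiplicities,
\begin{equation}\label{weak}
\frac1{m_n}\sum_{q_n(\zeta)=0}\delta_\zeta\longrightarrow\nu\quad\text{weakly},\qquad n\in\Lambda.
\end{equation}
\end{Definition}

The last condition in \eqref{mn} is automatic when $\theta>0$. The definition covers the diagonal ($\Lambda$ is the set of even numbers), ray sequences, and sequences such as $m_n\sim\log n$ or $m_n\sim\sqrt n$. It allows $o(m_n)$ poles to behave arbitrarily.

Our second point of reference is a direct result. H. Stahl \cite{Sta} proved that if $f$ is multivalued and can be continued along all paths outside a closed set of capacity zero, then the poles of the diagonal have a limit distribution. It is carried by analytic arcs with a symmetry property, the $S$-curves; see \cite{MR2} for a survey. Nothing similar holds for all functions with a singular set of positive capacity, since even convergence in measure may fail \cite{Rak}.

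Several questions arise. Does \eqref{weak} locate singular points, as convergence of the poles does in a row? Are $S$-curves special to Stahl's class, or must the poles choose them for every function? We prove that \eqref{weak} alone has the following consequences. Set $\widehat\nu(z)=\int(z-\zeta)^{-1}d\nu(\zeta)$.
\begin{itemize}
\item[A)] The approximants converge to $f$ in capacity in $\{|z|<R(f)\}$, the measure $\nu$ has no mass there, and every point of $\supp\nu$ on $\{|z|=R(f)\}$ is singular. If the number of spurious poles is locally bounded, then $R(f)=\operatorname{dist}(0,\supp\nu)$ (Theorem \ref{fabry}).
\item[B)] The function $\widehat\nu-\theta z\widehat\nu^{\,2}$ is holomorphic at every point which is regular in the sense of Definition \ref{def regular}. On the set of such points $\nu$ vanishes if $\theta=0$. If $\theta>0$, it is carried there by $S$-curves across which $f$ has a jump (Theorem \ref{main}).
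\item[C)] Suppose that $f$ can be continued along all paths outside a closed set $E$. If $E$ has zero length, all points outside $E$ are regular. For the diagonal the same is true for arbitrary $E$, provided that the complement of $E\cup\supp\nu$ is connected and dense in $\C\setminus E$ (Theorem \ref{stahl}).
\end{itemize}

Thus the conclusion of the Fabry-Suetin theorem and Stahl's symmetry are two cases of one statement. As an illustration take $f(z)=\log(1-z)$, whose denominators are expressed through Jacobi polynomials. Here $\supp\nu=[1,(1-2\theta)^{-2}]$, which grows from a point to a half-line as $\theta$ goes from $0$ to $1/2$. In every direction
\[
\widehat\nu(z)-\theta z\widehat\nu(z)^2=\frac{1-\theta}{z-1},
\]
so this expression detects the branch point and ignores the rest of the cut.

In Section 2 we find the rate at which $r_n$ approaches any given analytic element. Section 3 contains the finer estimates needed when $\theta=0$ and a lemma on free boundaries needed when $\theta>0$. The main results are proved in Section 4. In Section 5 we obtain a counterpart, for growing multi-indices, of the inverse theorem of G. L\'opez Lagomasino and Y. Zaldivar Gerpe \cite[Theorem 5.1]{LZ1}.

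\section{The poles determine the domain of convergence}

\subsection{Notation}
From now on \eqref{mn} and \eqref{weak} hold. In particular, $f$ is not rational. As in \cite{LZ1}, we normalize
\[
q_n(z)=\prod_{|\zeta|<1}(z-\zeta)\prod_{|\zeta|\geq1}(1-z/\zeta),
\]
where $\zeta$ runs over the zeros of $q_n$. For $n\notin\Lambda$ let $(p_n,q_n)$ be the pair attached to a nearest index of $\Lambda$. Then \eqref{weak} holds along all the integers. Canceling common factors lowers the order of contact by at most $m_n-\deg q_n$. Therefore
\begin{equation}\label{data}
\begin{gathered}
\deg q_n=m_n+o(m_n),\qquad \deg p_n\le n-(1-\kappa)m_n+o(m_n),\\
\operatorname{ord}_0(q_nf-p_n)\geq n-o(m_n),
\end{gathered}
\end{equation}
with $\kappa=0$. In this section and the next we use only \eqref{mn}, \eqref{weak}, \eqref{data}, and the fact that $f$ is not rational. \emph{When $\theta=0$ we allow any $\kappa\in[0,1)$.} This covers the incomplete Pad\'e approximants which appear in Section 5. The letters $C,C',\ldots$ denote constants independent of the indices.

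Set
\[
U(z)=\int\log\frac{|z-\zeta|}{\max(1,|\zeta|)}\,d\nu(\zeta).
\]
This function is subharmonic, its Riesz measure is $\nu$, $2\partial U=\widehat\nu$, and $U\le\log(1+|z|)$. As a function of $\zeta\in\overline\C$ with values in $L^1_{\rm loc}(\C)$, the kernel is continuous. Hence
\begin{equation}\label{pot}
m_n^{-1}\log|q_n|\to U\quad\text{in }L^1_{\rm loc}(\C).
\end{equation}
On compact sets $|q_n|\le C^{m_n}$. Also $|p_n|\le C^n$ there, because $p_n$ is a Taylor polynomial of $q_nf$.

Let $g$ be meromorphic in a domain $G\subset\C$. Write $g=g_1/g_0$, where $g_0,g_1$ are holomorphic without common zeros, and put
\[
V_n^g=z^{-n}(q_ng_1-p_ng_0),\qquad P_{n,k}=z^{-n}(p_kq_n-p_nq_k).
\]
Then
\begin{equation}\label{identity}
q_kV_n^g-z^{k-n}q_nV_k^g=g_0P_{n,k}.
\end{equation}
For $n<k=\mathcal O(n)$, \eqref{mn} gives $m_k\asymp m_n$ and $m_k-m_n=\theta(k-n)+o(m_n+k-n)$. (Consider separately the cases $k/n\to1$ and $k-n\asymp n$.) By \eqref{data}, and \eqref{identity} with $g=f$, $P_{n,k}$ is a Laurent polynomial whose exponents lie in
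\begin{equation}\label{exponents}
\big[-o(m_n),\ (1+o(1))(k-n)+(\kappa+o(1))m_n\big].
\end{equation}

\begin{Definition}
Let $a_n$ be holomorphic in a domain and let $s_n\to\infty$. Suppose that the functions $u_n=s_n^{-1}\log|a_n|$ are locally uniformly bounded above. The envelope $[a_n]$ at the scale $s_n$ is the upper semicontinuous regularization of $\limsup u_n$.
\end{Definition}

We use the following standard facts, see \cite[Section 3.4]{Ran} and \cite[Theorem 4.1.9]{Hor}. The envelope is subharmonic or identically $-\infty$, and it equals $\limsup u_n$ almost everywhere (a.e.) with respect to area. Unless $u_n\to-\infty$ locally uniformly, some subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and along it $\limsup u_n\le u$ everywhere, with equality a.e. For $K$ compact and $h$ continuous, $\limsup\max_K(u_n-h)\le\max_K([a_n]-h)$ (Hartogs' lemma). Finally, an inequality between subharmonic functions which holds a.e. holds everywhere.

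\begin{Lemma}\label{calculus}
\begin{enumerate}
\item[\rm(i)] Each of the three envelopes $[a_n]$, $[b_n]$, $[a_n-b_n]$ is at most the maximum of the other two.
\item[\rm(ii)] If $s_n^{-1}\log|b_n|$ converges in $L^1_{\rm loc}$ to a subharmonic function $w$, then $[a_nb_n]=[a_n]+w$.
\item[\rm(iii)] Let $a_n$ be holomorphic in $\{0<|z|\le\rho\}$, with at most a pole of order $o(s_n)$ at the origin, and let $A=\limsup\max_{|z|=\rho}u_n$. Then $[a_n]\le A$ for $0<|z|<\rho$, so $[a_n]$ extends subharmonically to the origin. If $a_n$ is also a Laurent polynomial of degree at most $(\sigma+o(1))s_n$, then $[a_n]\le A+\sigma\log^+(|z|/\rho)$ in $\C$. In that case $[a_n]$ is identically $-\infty$ or has Riesz mass at most $\sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is the triangle inequality and (iii) is the maximum principle. In (ii) the inequality $\le$ is clear. Fix $z$ with $\limsup u_n(z)>-\infty$. Choose a subsequence which realizes this upper limit and converges in $L^1_{\rm loc}$ to $u$. Then $u+w\le[a_nb_n]$ a.e., hence everywhere, and $u(z)\geq\limsup u_n(z)$. Thus $\limsup u_n+w\le[a_nb_n]$, which gives the opposite inequality.
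\end{proof}

\subsection{A dichotomy for analytic elements}
Until the end of this section the scale is $n$. In $G\setminus\{0\}$ put
\[
v_g=[V_n^g],\qquad e_g=v_g+\log|z|-\theta U.
\]
These functions do not depend on the choice of $g_0$, and $e_g$ is the upper exponential rate of $g-r_n$. If $g\neq h$ are meromorphic in the same domain, then $h_0V_n^g-g_0V_n^h=z^{-n}q_n(g_1h_0-h_1g_0)$. So, by Lemma \ref{calculus},
\begin{equation}\label{two}
\max(v_g,v_h)\geq\theta U-\log|z|.
\end{equation}

\begin{Lemma}\label{dichotomy}
There is a constant $c\in[-\infty,\infty)$ with the following property. Put
\begin{equation}\label{L}
L=\theta U-\tfrac12\log|z|-\tfrac12c .
\end{equation}
Then for every $g$, at almost every point of $G$, either $e_g=-2L$, or $e_g=0$ and $L\geq0$.
\end{Lemma}

\begin{proof}
Fix $t\in(1,2]$ and arrange in a sequence the pairs $(n,k)$ with $|k-tn|\le t$. Every large integer occurs both as $n$ and as $k$. So, along this sequence, $[V_n^g]=v_g$ and $[V_k^g]=tv_g$. Let $\pi_t=[P_{n,k}]$ and $c_t=\max_{|z|=1}\pi_t$. The numbers $c_t$ are bounded above. By \eqref{exponents} and Lemma \ref{calculus}(iii),
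\begin{equation}\label{pit}
\pi_t\le c_t+(t-1)\log^+|z|.
\end{equation}
The subharmonic functions which are at most $\log^+|z|$ and have maximum $0$ on the unit circle form a bounded subset of $L^1_{\rm loc}$. Hence there are $t_j\to1$ and $c\in[-\infty,\infty)$ such that $c_{t_j}\to c$ and $\pi_{t_j}\to c$ a.e. This choice does not involve $g$.

By \eqref{pot} and Lemma \ref{calculus}(ii), the three terms of \eqref{identity} have the envelopes
\[
v_g+t\theta U,\qquad tv_g+(t-1)\log|z|+\theta U,\qquad \pi_t .
\]
After adding $\log|z|-(1+t)\theta U$, they become $e_g$, $te_g$, and a function $\lambda_t$ such that $\lambda_{t_j}\to-2L$ a.e. By Lemma \ref{calculus}(i), $\lambda_t=\max(e_g,te_g)$ where $e_g\neq0$, and $\lambda_t\le0$ where $e_g=0$. Let $t=t_j\to1$.
\end{proof}

\begin{Definition}
Let $\Omega=\{0\}\cup\{z\in\C^*:L(z)>0\}$, with $\Omega=\C$ if $c=-\infty$. Let $D$ be the set of endpoints of those paths in $\Omega$, starting at the origin, along which $f$ can be continued.
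\end{Definition}

When $c$ is finite, we attach to $g$ the function
\[
\Psi_g=v_g+\tfrac12\log|z|-\tfrac12c=e_g+L,
\]
which is subharmonic in $G\setminus\{0\}$. Let $\Omega_g$ be the set where $\Psi_g<0$, together with the origin if $0\in G$ and $g$ coincides there with \eqref{series}.

\begin{Lemma}\label{signs}
Let $c$ be finite.
\begin{enumerate}
\item[\rm a)] In $\C^*$, $L$ is finite and $|L|$ is subharmonic. At every point of $G\setminus\{0\}$, either $\Psi_g=-L$ or $\Psi_g=L\geq0$.
\item[\rm b)] $\Omega_g$ is an open subset of $\Omega$. The function $\theta U$ is harmonic in $\Omega_g$ and in the open set $\{L<0\}$.
\item[\rm c)] If $g\neq h$ are meromorphic in $G$, then $\Omega_g\cap\Omega_h=\emptyset$.
\item[\rm d)] A connected subset of $G\cap\Omega$ which meets $\Omega_g$ is contained in $\Omega_g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{dichotomy}, $\Psi_g+L\geq0$ and $2\Psi_g^++L=2L^++\Psi_g$ a.e. These are relations between subharmonic functions, so they hold everywhere. The first shows that $\Psi_g$ and $L$ are finite, and the second says that $|\Psi_g|=|L|$. For $g=0$, $G=\C$, we get $|L|=\max(L,\Psi_0)$. This proves a).

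Where $\Psi_g<0$ we have $L=-\Psi_g>0$, and where $L<0$ we have $L=-\Psi_0$. On these open sets both $L$ and $-L$ are subharmonic. By Lemma \ref{calculus}(iii), $v_f$ is subharmonic near the origin. So $\Psi_f<0$ in a punctured neighborhood of it, where consequently $v_f+\theta U=c$. Thus $\theta U$ is harmonic at the origin too, and b) follows. Part c) follows from \eqref{two}, which reads $\max(\Psi_g,\Psi_h)\geq L$.

Let $\omega$ be a component of $\Omega_g$ and $z\in G\cap\partial\omega$. Then $z\notin\Omega_g$, and $z\neq0$ by b) and c). A connected set with more than one point is non-thin at each point of its closure \cite[Theorem 3.8.3]{Ran}, so $\Psi_g(z)=\limsup_{\omega\ni w\to z}\Psi_g(w)\le0$. Hence $\Psi_g(z)=L(z)=0$ and $z\notin\Omega$. This proves d).
\end{proof}

\begin{Theorem}\label{domain}
The set $D$ is a domain and the continuation of $f$ to $D$ is single-valued. We have $e_f=-2L$ a.e. in $D$, and $r_n\to f$ in capacity on compact subsets of $D$. If $c$ is finite, then $\Omega_f=D$.
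\end{Theorem}

\begin{proof}
Let $c$ be finite, and continue $f$ along a path in $\Omega$ by a finite chain of elements $g$. By Lemma \ref{signs} d) and induction, each piece of the path lies in the corresponding set $\Omega_g$. So $D$ is open by b), the continuation is single-valued by c), and $\Omega_f=D$.

Let $c=-\infty$. By Lemma \ref{dichotomy}, for each $g$ either $v_g\equiv-\infty$ or $v_g\equiv\theta U-\log|z|$. The second case is impossible for the element \eqref{series}, since $v_f$ is bounded above near the origin and $\theta\nu(\{0\})<1$. The property $v_g\equiv-\infty$ is preserved by continuation. So the continuation is single-valued by \eqref{two}, as in Gonchar's theorem on rapidly approximable functions \cite{Gon72}.

Let $K\subset D$ be compact. Let $\widetilde q_n$ be the monic polynomial formed with the zeros of $q_n$ in a fixed compact neighborhood of $K$ in $D$. We have $f_0q_n(f-r_n)=z^nV_n^f$, and $|q_n/\widetilde q_n|\geq C^{-m_n}$ on $K$. If $c=-\infty$, it follows that $|f_0\widetilde q_n(f-r_n)|^{1/n}\to0$ uniformly on $K$. If $c$ is finite, then $\theta\nu(D)=0$. So $\deg\widetilde q_n=o(n)$ and $n^{-1}\log|q_n/\widetilde q_n|\to\theta U$ uniformly on $K$, and Hartogs' lemma gives $|f_0\widetilde q_n(f-r_n)|\le e^{-\delta n}$ on $K$ for some $\delta>0$ and all large $n$. In both cases we get convergence in capacity, because $\operatorname{cap}\{|P|\le\varepsilon\}=\varepsilon^{1/\deg P}$ for a monic polynomial $P$.
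\end{proof}

\section{Auxiliary results and notions}

\subsection{Regular points and telescopic sums}

\begin{Definition}\label{def regular}
A point is regular if it lies in an open disk $B$ such that $B\cap\Omega\subset D$ and the restriction of $f$ to each component of $B\cap D$ extends meromorphically to $B$. The open set of all regular points is denoted by $\Reg$.
\end{Definition}

The first condition says that no part of $\Omega$ near the point is cut off from the origin by singularities. Clearly $D\subset\Reg$, with equality when $c=-\infty$.

If $\theta=0$ or $c=-\infty$, the measure $\nu$ drops out of \eqref{L}, and we have to work at the scale $m_n$ with a suitable normalization. Fix $\rho_0$ such that $f$ is holomorphic in $\{|z|\le\rho_0\}\subset D$, and set
\[
\beta_n=\log\max_{|z|=\rho_0}|z^{-n}(q_nf-p_n)|.
\]
This number is finite because $f$ is not rational. By \eqref{identity},
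\begin{equation}\label{Pbeta}
\max_{|z|=\rho_0}|P_{n,k}|\le C^{m_n+k-n}\max(e^{\beta_n},e^{\beta_k}),\qquad n<k=\mathcal O(n).
\end{equation}
Below, $N$ is a large integer, $\mu=m_N$, and $I_N=\mathbb Z\cap[N/2,3N]$.

\begin{Lemma}\label{telescope}
Let $g$ be meromorphic in $G$ and let $K\subset G\setminus\{0\}$ be compact. There is a constant $C$ such that for each $k\in I_N$ one can find a function $\Xi\geq0$ with the following properties. Its mean over any disk in $K$ of radius $\delta\le1$ is at most $C\log(2/\delta)$. For either sign, if $J\geq1$ and $k\pm J\mu\in I_N$, then on $K$
\[
\log|V_k^g|\le\mu\Xi+\max\Big\{\max_{0\le j\le J}(\beta_{k\pm j\mu}+\ell_j),\ \log|V^g_{k\pm J\mu}|+\ell_J\Big\},
\]
where $\ell_j=\pm j\mu\log|z|+C\mu\log(j+2)$.
\end{Lemma}

\begin{proof}
Put $k_j=k\pm j\mu$ and $l_j=\min(k_j,k_{j+1})$. Summing \eqref{identity} we obtain
\begin{equation}\label{sum}
V_k^g=z^{\pm J\mu}\frac{q_k}{q_{k_J}}V^g_{k_J}\pm g_0q_k\sum_{j=0}^{J-1}\frac{z^{l_j-k}P_{l_j,l_j+\mu}}{q_{k_j}q_{k_{j+1}}}.
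\end{equation}
By \eqref{exponents} and \eqref{Pbeta}, $|P_{l_j,l_j+\mu}|\le C^\mu\max(e^{\beta_{k_j}},e^{\beta_{k_{j+1}}})$ on $K$. Fix an integer $A$, independent of $N$, with $\deg q_l\le A\mu$ for $l\in I_N$. Set
\[
Y=\sum_{j\in\mathbb Z:\ k+j\mu\in I_N}(|j|+1)^{-2}\max\big(1,|q_{k+j\mu}|^{-1/(A\mu)}\big)\geq1.
\]
The function $|q_l|^{-1/(A\mu)}$ is the geometric mean of $A\mu$ factors, each equal to $1$ or to
\[
\frac{\max(1,|\zeta|)}{|z-\zeta|}\le1+\frac{1+|z|}{|z-\zeta|}.
\]
It is at most their arithmetic mean. So the mean of $Y$ over a disk of radius $\delta$ in $K$ is at most $C/\delta$. By Jensen's inequality, $\Xi=2A\log Y$ has the first property. For the second, use in \eqref{sum} the bounds $|q_k|\le C^\mu$ and $|q_{k_j}|^{-1}\le((j+1)^2Y)^{A\mu}$, together with the inequality $\sum_jT_j\le2\max_j(j+1)^2T_j$ for $T_j\geq0$.
\end{proof}

\subsection{Two bounds for the remainders}
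Suppose first that $\theta=0$ and $c$ is finite. Replacing $f(z)$ by $f(e^{-c}z)$, we may assume that $c=0$. Then $\Omega$ is the unit disk and $v_f=0$ in $D$. By Hartogs' lemma and Lemma \ref{calculus}(iii), $\limsup\beta_n/n=0$.

We use a local form of the regularization of S. Agmon \cite{Agm}, which is also the starting point of \cite{Sue,LZ1}. Let $N$ run over a sequence along which $\beta_N/N\to0$. Choose positive numbers $\eta=\eta_N\to0$ with $\beta_k-\beta_N\le\eta^2N$ on $I_N$. Let $n=n(N)$ maximize $\beta_k-\eta(k-N)^2/N$ over $I_N$, and set
\[
\gamma(k)=\beta_n+\eta\,\frac{(k-N)^2-(n-N)^2}N .
\]
Then $|n-N|\le\sqrt\eta\,N$ and, on $I_N$,
\begin{equation}\label{gamma}
\gamma(k)\geq\beta_k,\qquad\gamma(n)=\beta_n,\qquad\gamma(k)\geq\beta_N=o(N),\qquad|\gamma'(k)|\le4\eta.
\end{equation}

The next lemma plays the role of \cite[Lemmas 1 and 2]{Sue} for an unbounded number of poles. Its proof applies the doubling argument of Y. Domar \cite{Dom} to the index and the variable at the same time.

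\begin{Lemma}\label{riesz}
Let $\theta=c=0$, and suppose that $v_g\le0$ in $G\setminus\{0\}$. For each compact $K\subset G\setminus\{0\}$ there is a constant $H_0$ such that, for all large $N$ in the sequence,
\[
\log|V_k^g(z)|\le\gamma(k)+H_0\mu,\qquad z\in K,\quad|k-N|\le N/4.
\]
\end{Lemma}

\begin{proof}
Let $K'\subset G\setminus\{0\}$ be the closed $\delta_0$-neighborhood of $K$, for some $\delta_0\le1$. Put $F(k,z)=\log|V_k^g(z)|-\gamma(k)$. By Hartogs' lemma and \eqref{gamma},
\begin{equation}\label{rough}
F\le\varepsilon_NN\quad\text{on }I_N\times K',\qquad\varepsilon_N\to0.
\end{equation}
There is $C_1\geq1$ such that, for all real $x$ and $s>0$, the annulus $|\log|z|+x|<s$ occupies a fraction at most $C_1s/\delta$ of any disk of radius $\delta$ in $K'$. Put $b=32C_1$. For $H_0\mu\le H\le\varepsilon_NN$ define
\[
\delta=\sqrt{H/N}+\mu/H,\qquad J=\lceil bH/(\mu\delta)\rceil,\qquad d=J\mu .
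\]
If $H_0$ and $N$ are large, then $\delta\le1$, $bH/\delta\le d\le2b\sqrt{HN}$, and $\eta d^2/N\le H/4$.

We claim the following, for $H_0$ large enough. Suppose that $F(k,z_0)\geq H$, that the disk $\Delta$ with center $z_0$ and radius $\delta$ lies in $K'$, and that $k\pm d\in I_N$. Then $F\geq2H$ at some point of $\{k-d,k+d\}\times\Delta$.

Assume the contrary. For $z\in\Delta$ put $y=\log|z|+\gamma'(k)$, and apply Lemma \ref{telescope} on $K'$ with the sign for which $\pm y=-|y|$. For $0\le j\le J$ we have
\[
\gamma(k\pm j\mu)\pm j\mu\log|z|\le\gamma(k)-j\mu|y|+H/4,
\]
and $C\log(j+2)\le j|y|/2+C'\log(2+1/|y|)$. Since $\beta\le\gamma$, it follows that
\[
F(k,z)\le H/4+\max\{0,\,2H-d|y|/2\}+C'\mu\log(2+1/|y|)+\mu\Xi(z).
\]
Take means over $\Delta$. The second term vanishes unless $|y|<4H/d$, so its mean is at most $8C_1H^2/(d\delta)\le H/4$. The mean of the last two terms is at most $C''\mu\log(2/\delta)$. As $F(k,\cdot)$ is subharmonic and $\delta\geq\mu/H$,
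\[
H\le F(k,z_0)\le H/2+C''\mu\log(2H/\mu).
\]
This is false for $H\geq H_0\mu$ if $H_0$ is large, and the claim is proved.

Now suppose that $F(k,z_0)>H_0\mu$ for some $z_0\in K$ and $|k-N|\le N/4$. Apply the claim repeatedly, with $H=2^iH_0\mu$, $i=0,1,\ldots$. As long as we remain in $I_N\times K'$, \eqref{rough} gives $H\le\varepsilon_NN$. So the radii $\delta$ add up to at most $4\sqrt{\varepsilon_N}+2/H_0<\delta_0$, and the shifts $d$ add up to at most $8b\sqrt{\varepsilon_N}N<N/4$. Hence the process never leaves $I_N\times K'$ and can be continued indefinitely. This contradicts \eqref{rough}.
\end{proof}

Suppose next that $c=-\infty$, with $\theta$ arbitrary. Then $\beta_n/n\to-\infty$. The numbers $M_n=\inf_{k\geq n}(-\beta_k/k)$ increase to infinity, and $\beta_N=-NM_N$ for infinitely many $N$.

\begin{Lemma}\label{fast}
Let $c=-\infty$. For each compact $K\subset D\setminus\{0\}$ there is a constant $C$ such that, for all large $N$,
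\[
\log|V_k^f(z)|\le-kM_N+C\mu,\qquad z\in K,\quad N\le k\le5N/4.
\]
\end{Lemma}

\begin{proof}
Let $v=[V_n^f]$ at the scale $nM_n$. Then $v\le0$ in $D\setminus\{0\}$, $v\le-1$ for $0<|z|<\rho_0$, and $\max_{|z|=\rho_0}v\geq-1$. By the maximum principle $v<0$. Since $2nM_{2n}\geq2nM_n$, it follows that $[V_{2n}^f]\le2v$ at the same scale. At this scale the factors $q_n,q_{2n},z^n,f_0$ do not affect envelopes. So \eqref{identity} and Lemma \ref{calculus}(i) give $v=[P_{n,2n}]$ a.e. By Lemma \ref{calculus}(iii) with $\sigma=0$, this function is constant. Thus $v\equiv-1$.

Apply Lemma \ref{telescope} on a compact neighborhood of $K$, with the plus sign and $k+J\mu\in[2N,3N]$. Since $M_N\to\infty$, we have $\beta_{k+j\mu}+\ell_j\le-kM_N+C\mu$ for all $j$. By Hartogs' lemma,
\[
\log|V^f_{k+J\mu}|+\ell_J\le-\tfrac32NM_N+\mathcal O(N)\le-kM_N.
\]
Therefore $\log|V_k^f|\le-kM_N+C\mu+\mu\Xi$. Now take means over disks of a fixed radius.
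\end{proof}

\begin{Proposition}\label{mass}
If $\theta=0$ or $c=-\infty$, then $\nu(\Reg)\le\kappa$.
\end{Proposition}

\begin{proof}
Fix $\varepsilon\in(0,1/4)$. Envelopes are taken as $N\to\infty$, at the scale $\mu$.

Let $c=-\infty$. Take those $N$ for which $\beta_N=-NM_N$, and let $k=N+\lfloor\varepsilon\mu\rfloor$. By Lemma \ref{fast}, the envelope $\Phi=[e^{-\beta_N}V_N^f]$ exists and $[e^{-\beta_N}V_k^f]\equiv-\infty$. By the definition of $\beta_N$, $\Phi\not\equiv-\infty$, and by Lemma \ref{calculus}(iii) it is subharmonic in all of $D$. From \eqref{identity},
\[
[e^{-\beta_N}P_{N,k}]=\Phi+(1+\theta\varepsilon)U\quad\text{in }D=\Reg.
\]
By \eqref{exponents}, the left side has Riesz mass at most $\kappa+\varepsilon$. So $\nu(\Reg)\le\kappa+\varepsilon$.

Let $\theta=c=0$. With $n=n(N)$ as above, put $k_l=n+l\lfloor\varepsilon\mu\rfloor$, $l\in\mathbb Z$. For fixed $l$, \eqref{mn} and \eqref{gamma} give $m_{k_l}/\mu\to1$ and $\gamma(k_l)=\beta_n+o(\mu)$. By \eqref{exponents} and \eqref{Pbeta},
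\[
\Pi_l:=[e^{-\beta_n}P_{k_l,k_{l+1}}]\le C+(\kappa+\varepsilon)\log^+|z|,
\]
with $C$ independent of $l$. Let $g$ satisfy $v_g\le0$ in $G\setminus\{0\}$. By Lemma \ref{riesz}, the envelopes $\Phi_l=[e^{-\beta_n}V^g_{k_l}]$ exist and are locally bounded above, uniformly in $l$. Let $\Pi$ and $\Phi$ be the upper semicontinuous regularizations of $\sup_l\Pi_l$ and $\sup_l\Phi_l$. Note that $\Pi$ does not depend on $g$.

By \eqref{identity}, each of the functions
\[
\Phi_l+U,\qquad\Phi_{l+1}+U+\varepsilon\log|z|,\qquad\Pi_l
\]
is at most the maximum of the other two. Taking the supremum over $l\in\mathbb Z$, we see that the same holds a.e. for $\Phi+U$, $\Phi+U+\varepsilon\log|z|$, and $\Pi$. Therefore
\begin{equation}\label{PiPhi}
\Pi=\Phi+U+\varepsilon\log^+|z|\quad\text{a.e. in }G.
\end{equation}
For $g=f$, $G=D$, we have $\Phi_0\not\equiv-\infty$ by the definition of $\beta_n$, and $\Phi$ is subharmonic at the origin by Lemma \ref{calculus}(iii). So $\Pi$ is a subharmonic function in $\C$ with Riesz mass at most $\kappa+\varepsilon$. By \eqref{PiPhi}, its Riesz measure dominates $\nu$ on $D$, and on every domain $G\subset\C^*$ which carries some $g$ with $v_g\le0$.

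These domains cover $\Reg$. Indeed, regular points in the unit disk belong to $D$. In $\{|z|>1\}$, Lemma \ref{dichotomy} gives $v_g=0$ for every $g$. At a regular point of the unit circle, take $B$ as in Definition \ref{def regular}, and let $g$ extend $f$ from the convex set $B\cap\Omega$. Then $v_g=0$ on both sides of the circle, hence in $B$. Thus again $\nu(\Reg)\le\kappa+\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{A lemma on free boundaries}
For finitely many sets $\omega_j$, the next statement belongs to the theory of harmonic maps into trees and of segregated states \cite{GS,CTV,WZ}. We need countably many, so we give a proof.

\begin{Lemma}\label{hopf}
Let $u\geq0$ be continuous and subharmonic in a disk $B$. Suppose that $\{u>0\}$ is the union of at most countably many disjoint open sets $\omega_j$. Suppose also that, for each $j$, the function $\psi_j$ equal to $-u$ in $\omega_j$ and to $u$ elsewhere is subharmonic in $B$. Then $(\partial u)^2$ coincides a.e. with a holomorphic function.
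\end{Lemma}

\begin{proof}
Continuous subharmonic functions belong to $W^{1,2}_{\rm loc}$. Put $u_j=(u-\psi_j)/2$. Almost everywhere, $\nabla u_j$ equals $\nabla u$ in $\omega_j$ and $0$ elsewhere, and $\nabla u=0$ on $\{u=0\}$.

Let $B'\Subset B$ be a disk, and let $T$ be a diffeomorphism of $B$ equal to the identity outside a compact subset of $B'$. The function $u_j\circ T-u_j$ is continuous, has compact support, and is nonnegative outside $\omega_j$. In $\omega_j$ the function $\psi_j$ is harmonic. Hence $\int\nabla\psi_j\cdot\nabla(u_j\circ T-u_j)\le0$, which gives
\[
\int_{B'\cap\omega_j}|\nabla u|^2\le\int_{B'\cap T^{-1}(\omega_j)}|\nabla u|\,|\nabla(u\circ T)|.
\]
Summing over $j$ and using the Cauchy-Schwarz inequality, we get $\int_{B'}|\nabla u|^2\le\int_{B'}|\nabla(u\circ T)|^2$.

Take $T^{-1}(z)=z+s\xi(z)$, with $\xi\in C_0^\infty(B')$ complex valued and $s$ real and small. After a change of variables, the last integral becomes
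\[
\int_{B'}|\nabla u|^2-8s\operatorname{Re}\int(\partial u)^2\,\overline\partial\xi+\mathcal O(s^2).
\]
Since $\xi$ may be replaced by $i\xi$, we obtain $\int(\partial u)^2\,\overline\partial\xi=0$. Weyl's lemma completes the proof.
\end{proof}

\section{Main results}
In this section $r_n$ are Pad\'e approximants, so $\kappa=0$, and their poles have the limit distribution $\nu$ in the sense of Definition \ref{def limit}. Put
\[
Q=\Big(\theta\widehat\nu-\frac1{2z}\Big)^2=\frac1{4z^2}-\frac\theta z\big(\widehat\nu-\theta z\widehat\nu^{\,2}\big).
\]
When $c$ is finite, $Q=(2\partial L)^2$.

\begin{Theorem}\label{main}
We have $\nu(D)=0$, and the function $\widehat\nu-\theta z\widehat\nu^{\,2}$ coincides a.e. in $\Reg$ with a holomorphic function.

If $\theta=0$ or $c=-\infty$, then $\supp\nu$ contains no regular point. Otherwise, apart from a discrete subset of $\Reg$, the set $\Reg\cap\supp\nu$ consists of analytic arcs on which
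\[
L=0,\qquad\frac{\partial L}{\partial n_+}=\frac{\partial L}{\partial n_-},\qquad d\nu=\frac1{\pi\theta}|Q|^{1/2}|dz|,
\]
where $n_\pm$ are the two normals. Both sides of each arc belong to $D$, and they carry different branches of $f$.
\end{Theorem}

\begin{proof}
If $\theta=0$ or $c=-\infty$, then $\nu(\Reg)=0$ by Proposition \ref{mass}, and $\widehat\nu$ itself is holomorphic in $\Reg$.

Let $\theta>0$ and let $c$ be finite. By Theorem \ref{domain} and Lemma \ref{signs} b), $\nu$ has no mass in $D$ or in $\{L<0\}$. Take a disk $B\subset\C^*$ as in Definition \ref{def regular}. Let $h_1,h_2,\ldots$ be the distinct extensions of $f$ from the components of $B\cap D$. The open sets $\omega_j=\Omega_{h_j}$ are disjoint by Lemma \ref{signs} c), and their union is $B\cap\Omega$. Add to them $\omega_0=B\cap\{L<0\}$.

The subharmonic function $u=|L|$ is harmonic in each $\omega_j$. Being nonnegative and upper semicontinuous, it is also continuous at its zeros. By Lemma \ref{signs} a), the functions $\psi_j$ of Lemma \ref{hopf} are $\psi_0=L$ and $\psi_j=\Psi_{h_j}$, $j\geq1$, and these are subharmonic. Hence $Q=(2\partial u)^2$ is holomorphic in $B$, and so is $\widehat\nu-\theta z\widehat\nu^{\,2}$.

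If $Q\equiv0$ in $B$, then $L$ is constant and $\nu(B)=0$. Otherwise, near a point where $Q\neq0$, use the coordinate $x+iy=\int\sqrt Q\,dz$. In it, $L_y=0$ and $L_x=\pm1$ a.e. So $L$ is a convex function of $x$, which is either affine or of the form $|x-x_0|+\mathrm{const}$. In the first case there is no mass. In the second, the support is the arc $x=x_0$, and the constant vanishes because $L=0$ on $B\cap\supp\nu$. The symmetry of the normal derivatives follows, and so does the density, since $\Delta L=2\pi\theta\nu$. Both sides of the arc lie in $B\cap\Omega\subset D$. If they carried the same branch $h_j$, then $\Psi_{h_j}=-|x-x_0|$ would be subharmonic, which is absurd.
\end{proof}

The next result extends Fabry's theorem. Its statement does not involve $L$ or $D$.

\begin{Theorem}\label{fabry}
Let $R_\nu=\operatorname{dist}(0,\supp\nu)$.
\begin{enumerate}
\item[\rm a)] $R(f)\le R_\nu$, and $r_n\to f$ in capacity on compact subsets of $\{|z|<R(f)\}$.
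\item[\rm b)] Every point of $\supp\nu$ on the circle $\{|z|=R(f)\}$ is a singular point of $f$.
\item[\rm c)] If the number of poles of $r_n$ in each compact subset of $\{|z|<R_\nu\}$ is bounded, then $R(f)=R_\nu$. In that case all the points of $\supp\nu$ nearest to the origin are singular.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $\nu(D)=0$, we have $R_\nu>0$. We first show that, for finite $c$,
\begin{equation}\label{lower}
L(z)\geq(\tfrac12-\theta)\log(R_\nu/|z|),\qquad z\in\C^*,
\end{equation}
with strict inequality when $\theta>0$ and $|z|<R_\nu$. We have $L\geq0$ on $\supp\nu$. This follows from Lemma \ref{signs} b) if $\theta>0$, and from $\{L<0\}\subset\Reg$ if $\theta=0$. For $\theta=0$ it gives \eqref{lower} at once. For $\theta>0$, the difference of the two sides of \eqref{lower} is
\[
\theta\int\log\Big|\frac1z-\frac1\zeta\Big|\,d\nu(\zeta)+\mathrm{const}.
\]
In the variable $1/z$ this is, up to a constant, the potential of a compactly supported measure. It is nonnegative on the support (at $1/z=0$, if necessary, by upper semicontinuity). By the minimum principle for potentials \cite[Theorem 3.1.4]{Ran}, it is nonnegative everywhere. In $\{0<|z|<R_\nu\}$ it is harmonic and unbounded, hence positive. This proves \eqref{lower}. In all cases, therefore, $\{|z|<R_\nu\}\subset\Omega$.

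In view of Theorem \ref{domain}, a) and b) follow from this assertion: if $|a|=R_\nu$ and $f$ is meromorphic in the union of $\{|z|<R_\nu\}$ and a disk centered at $a$, then $a\notin\supp\nu$.

Under this assumption $\{|z|<R_\nu\}\subset D$. If $\theta=0$ or $c=-\infty$, then $\Omega$ is a disk centered at the origin or the whole plane. So $a$ is regular, and Theorem \ref{main} applies. In the remaining case put $z^*=R_\nu^2/\overline z$. For $|z|<R_\nu\le|\zeta|$ one has $|z^*-\zeta|\le R_\nu|z-\zeta|/|z|$, whence
\[
L(z)-L(z^*)\geq(1-\theta)\log(R_\nu/|z|)>0.
\]
Using \eqref{lower} at $z^*$ and at $z$, we also get
\[
-L(z^*)\le(\tfrac12-\theta)\log(R_\nu/|z|)<L(z).
\]
Thus $|L(z^*)|<L(z)$. The function $w(z)=\Psi_f(z)+\Psi_f(z^*)$ is subharmonic near $a$, and $w(z)\le-L(z)+|L(z^*)|<0$ for $|z|<R_\nu$. Since $w(z^*)=w(z)$, it is negative a.e. near $a$. By the sub-mean inequality, $2\Psi_f(a)=w(a)<0$. So $U$ is harmonic near $a$ by Lemma \ref{signs} b), and $a\notin\supp\nu$.

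To prove c), take $0<\rho_1<\rho_2<\rho_3<R_\nu$. Let $\widetilde q_n$ be the monic polynomial, of bounded degree, formed with the zeros of $q_n$ in $\{|z|\le\rho_3\}$. Then $n^{-1}\log|q_n/\widetilde q_n|\to\theta U$ uniformly on $\{|z|\le\rho_2\}$. Let $t$ be one of the numbers $t_j$ in the proof of Lemma \ref{dichotomy}, and put $n_{i+1}=\lceil tn_i\rceil$. We have $r_k-r_n=z^nP_{n,k}/(q_nq_k)$, and $L$ has a positive lower bound on $\{\rho_1\le|z|\le\rho_2\}$. If $t$ is close to $1$, \eqref{pit} and Hartogs' lemma give $\delta>0$ such that, for large $i$,
\[
|r_{n_{i+1}}-r_{n_i}|\le e^{-\delta n_i}/|\widetilde q_{n_i}\widetilde q_{n_{i+1}}|,\qquad\rho_1\le|z|\le\rho_2.
\]
Some circle $|z|=\rho$ in this annulus stays at distance at least $i^{-2}$ from the zeros of $\widetilde q_{n_i}$ for all large $i$. On it the $r_{n_i}$ are uniformly bounded. So the functions $\widetilde q_{n_i}r_{n_i}$ are holomorphic and uniformly bounded in $\{|z|<\rho\}$. Along a subsequence they converge to some $h$, and $\widetilde q_{n_i}\to\widetilde q\not\equiv0$. By Theorem \ref{domain}, $f=h/\widetilde q$ near the origin. Thus $R(f)\geq\rho_1$.
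\end{proof}

We now give conditions under which every point that is not regular comes from a singularity of $f$ in the ordinary sense. Together with Theorem \ref{main}, this is the converse of Stahl's theorem.

\begin{Theorem}\label{stahl}
Let $E\subset\C^*$ be closed in $\C$, and suppose that $f$ can be continued along every path in $\C\setminus E$ starting at the origin. Assume one of the following:
\begin{enumerate}
\item[\rm a)] $E$ has one-dimensional Hausdorff measure zero;
\item[\rm b)] $\theta=1/2$, and $\C\setminus(E\cup\supp\nu)$ is connected and dense in $\C\setminus E$.
\end{enumerate}
Then $\C\setminus E\subset\Reg$. In particular, $\widehat\nu-\theta z\widehat\nu^{\,2}$ is holomorphic in $\C\setminus E$, and $\supp\nu\setminus E$ is as described in Theorem \ref{main}.
\end{Theorem}

\begin{proof}
In both cases $\C\setminus E$ is connected, so it is contained in $D$ when $c=-\infty$. Let $c$ be finite.

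Let $z\in\Omega\setminus\{0\}$. We claim that the radii $s$ for which the circle $|w-z|=s$ lies in $\Omega$ have density one at $s=0$. Near $z$, $L$ is a harmonic function plus the potential of a finite measure $\sigma$, and $\sigma(\{z\})=0$ because $L(z)$ is finite. Therefore
\[
\inf_{|w-z|=s}L(w)\geq L(z)-o(1)-\int\log^-\Big|1-\frac s{|\zeta-z|}\Big|\,d\sigma(\zeta).
\]
The function $x^{-1}\int_0^x\log^-|1-y|\,dy$ is bounded and tends to $0$ as $x\to0$. By dominated convergence, the mean of the integral above over $s\in(0,s_0)$ tends to $0$ with $s_0$. This proves the claim.

Next we find a domain $G_0$ such that $0\in G_0\subset D\setminus E$ and $\Omega\setminus E\subset\overline{G_0}$.

In case b) take $G_0=\C\setminus(E\cup\supp\nu)$. By \eqref{lower}, $L\geq0$. In $G_0\setminus\{0\}$ the function $L$ is harmonic and not identically zero, hence positive. So $G_0\subset D$.

In case a) take $G_0=D\setminus E$, which is connected and dense in $D$. We must show that $\Omega\subset\overline D$. Let $W$ be a component of $\C\setminus\overline D$, and suppose that $z\in\Omega\cap\partial W$. Almost all circles centered at $z$ avoid $E$, so there are arbitrarily small ones in $\Omega\setminus E$. Such a circle meets $G_0$, because $z\in\overline{G_0}$ and $G_0$ is connected. Then $f$ can be continued along the circle, which therefore lies in $D$. But it also meets $W$, a contradiction. Thus $L\le0$ on $\partial W$. Since $\theta\le1/2$, $L$ is bounded above in $W$. The maximum principle, applied to $L-\varepsilon\log(|z|/\rho_0)$ with $\varepsilon\to0$, gives $L\le0$ in $W$, as required.

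Finally, let $B\subset\C^*\setminus E$ be a disk and $z\in B\cap\Omega$. Take a small circle about $z$ which lies in $\Omega$. It contains a point of $G_0$. The element of $f$ at that point was obtained by continuation in $\C\setminus E$, so by the monodromy theorem it extends to a function $g$ meromorphic in $B$. By Lemma \ref{signs} d), the circle lies in $\Omega_g$. By the maximum principle for $\Psi_g$, so does its interior. Hence $z\in D$ and $f=g$ near $z$. Both conditions of Definition \ref{def regular} follow.
\end{proof}

\begin{Corollary}
Under the assumptions of Theorem \ref{stahl} the following hold.
\begin{enumerate}
\item[\rm a)] If $f$ is single-valued in $\C\setminus E$, then $\supp\nu\subset E$.
\item[\rm b)] Let $\theta=1/2$. If $a\in\supp\nu$ has arbitrarily small open neighborhoods $G$ with $G\setminus\supp\nu$ connected, then $a\in E$. In particular, every free endpoint of an arc of $\supp\nu$ belongs to $E$.
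\end{enumerate}
\end{Corollary}

\begin{proof}
In a), there are no arcs outside $E$, since these require two different branches. When $\theta>0$ and $c$ is finite there are no atoms either, because $L$ is finite.

In b), suppose that $a$ is regular. Then $c$ is finite and $Q\not\equiv0$ near $a$. For small $G$, the function $L\geq0$ is harmonic and nonconstant in $G\setminus\supp\nu$, hence positive. By Lemma \ref{signs} d), this set lies in a single $\Omega_g$. Since $L=0$ on $G\cap\supp\nu$, we get $\Psi_g=-L$ in $G$. So $L$ is harmonic at $a$, a contradiction.
\end{proof}

Diagonal approximants are covariant under M\"obius transformations, so Theorem \ref{fabry} also gives a convex hull theorem. Let $f$ be holomorphic at infinity and meromorphic outside a compact convex set $K$. If the poles of its diagonal approximants at infinity have a limit distribution, then it is carried by $K$. To see this, apply Theorem \ref{fabry} a) in the variable $1/(z-b)$, for each closed disk containing $K$ whose center $b$ is not an atom of the limit.

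\section{Applications to Hermite-Pad\'e approximation}

Let $\mathbf f=(f_1,\ldots,f_d)$ be a system of convergent Taylor expansions, none of them rational. Let $\mathbf m_n=(m_{n,1},\ldots,m_{n,d})$ be multi-indices and put $m_n=m_{n,1}+\cdots+m_{n,d}$. A type II Hermite-Pad\'e approximant is given by polynomials $q_n\not\equiv0$ and $p_{n,j}$ such that
\[
\deg q_n\le m_n,\qquad\deg p_{n,j}\le n-m_{n,j},\qquad q_nf_j-p_{n,j}=\mathcal O(z^{n+1}),\qquad j=1,\ldots,d.
\]
We take any solution and cancel the factors common to $q_n$ and all the $p_{n,j}$.

For a fixed multi-index and convergent denominators whose limit has simple zeros, \cite[Theorem 5.1]{LZ1} bounds from below the number of those zeros at which a given component fails to be holomorphic. Here is the corresponding statement for growing multi-indices. Uniqueness of the denominators is not needed.

Let $S_j$ be the complement of the Mittag-Leffler star of meromorphy of $f_j$. Alternatively, $S_j$ may be any closed set of zero length, not containing the origin, outside which $f_j$ can be continued along all paths.

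\begin{Theorem}
Suppose that $(m_n)$ satisfies \eqref{mn} with $\theta=0$, and that the zeros of the common denominators satisfy \eqref{weak}. Then
\[
\nu(S_j)\geq\liminf_{n\to\infty}\frac{m_{n,j}}{m_n},\qquad j=1,\ldots,d.
\]
\end{Theorem}

\begin{proof}
Denote the lower limit by $\tau_j$. We may assume that $\tau_j>0$. The pairs $(p_{n,j},q_n)$ satisfy \eqref{data} for $f_j$ with $\kappa=1-\tau_j$. By Proposition \ref{mass}, it suffices to show that every $a\notin S_j$ is regular.

Here $\Omega$ is a disk centered at the origin or the whole plane. So $\Omega\setminus S_j$ is connected and is contained in $D$. Let $B$ be a disk about $a$ disjoint from $S_j$. Then $B\cap\Omega$ is convex, possibly empty, and is contained in $D$. The branch of $f_j$ on it was obtained by continuation outside $S_j$, so it extends to $B$.
\end{proof}

\begin{Corollary}
Suppose in addition that $m_{n,j}/m_n\to\tau_j$ for each $j$ and that the sets $S_j$ are pairwise disjoint. Then $\nu(S_j)=\tau_j$ for each $j$, and $\supp\nu\subset S_1\cup\cdots\cup S_d$.
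\end{Corollary}

This is immediate, since the $\tau_j$ add up to $1$. We do not know whether the last inclusion remains true when the sets $S_j$ overlap. Nor do we have an analogue of Theorem \ref{main} for Hermite-Pad\'e approximants with $\theta>0$, where one would expect an equation of degree $d+1$ for $\widehat\nu$ in place of a quadratic one.

\end{document}
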